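\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[A short proof of the Dolbeault blow-up formula]{A short proof of the blow-up formula for Dolbeault cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meng's explicit blow-up formula for the Dolbeault cohomology of an arbitrary complex manifold, compact or not. The formula is reduced to the blow-up of one point of projective space, where it follows from a dimension count and three integrals. No higher direct images, projective bundle formula or self-intersection formula are needed. The same tools give the Leray--Hirsch theorem for Dolbeault cohomology.
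\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold, the Hodge decomposition turns topological formulas for fiber bundles and blow-ups into formulas for Dolbeault cohomology. These formulas remain true on all complex manifolds, but their proofs there have been much longer. The purpose of this note is to shorten them. Throughout, manifolds are paracompact and submanifolds are closed. We write $H^{p,q}(X)$ for Dolbeault cohomology and put $H(X)=\bigoplus_{p,q}H^{p,q}(X)$.

For fiber bundles, Cordero, Fern\'andez, Gray and Ugarte \cite[Lemma 18]{CFGU} deduced a Hirsch lemma from Borel's spectral sequence. Meng \cite[Theorem 1.1]{M1} gave the following version.

\begin{thm}\label{LH}
Let $f:Y\to X$ be a holomorphic fiber bundle whose fibers are compact. Suppose that the classes $e_i\in H^{u_i,v_i}(Y)$, $1\le i\le s$, restrict to a basis of $H(f^{-1}(x))$ for each $x\in X$. Then for all $p,q$ the map
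\[
\bigoplus_{i=1}^sH^{p-u_i,q-v_i}(X)\longrightarrow H^{p,q}(Y),\qquad (a_i)\longmapsto\sum_{i=1}^s f^*a_i\cup e_i,
\]
is bijective.
\end{thm}

For blow-ups, the compact K\"ahler case is classical \cite[Theorem 7.31]{V}. Rao, Yang and Yang \cite{RYY} computed the Dolbeault groups of the blow-up of any compact complex manifold. Angella, Suwa, Tardini and Tomassini \cite{ASTT} did so under additional hypotheses on the center, and Stelzig \cite{St} treated the whole double complex of forms in the compact case. Meng \cite[Theorem 1.2]{M1} removed compactness and identified the isomorphism. His result is our main subject.

\begin{thm}\label{main}
Let $Z$ be a complex submanifold of pure codimension $r$ in a complex manifold $X$, and let $\pi:\Xt\to X$ be the blow-up along $Z$. Write $i_E:E=\PP(N_{Z/X})\to\Xt$ for the inclusion of the exceptional divisor, $\pi_E:E\to Z$ for the projection, and $h\in H^{1,1}(E)$ for the class of a first Chern form of $\cO_E(-1)$. Then for all $p,q$ the map
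\begin{equation}\label{Phi}
\begin{aligned}
\Phi_{X,Z}:H^{p,q}(X)\oplus\bigoplus_{k=1}^{r-1}H^{p-k,q-k}(Z)&\longrightarrow H^{p,q}(\Xt),\\
(a,b_1,\dots,b_{r-1})&\longmapsto\pi^*a+\sum_{k=1}^{r-1}i_{E*}\bigl(h^{k-1}\cup\pi_E^*b_k\bigr),
\end{aligned}
\end{equation}
is bijective.
\end{thm}

There are later versions with coefficients in a vector bundle \cite{RYY2,M2}, with supports \cite{M3}, and in the derived category \cite{LR}.

The proofs in \cite{M1,RYY2,St} rest on a comparison of the higher direct images $R^q\pi_*\Omega^p_{\Xt}$ and $R^q\pi_{E*}\Omega^p_E$. This comparison comes from Gros \cite{Gr} and Guill\'en--Navarro Aznar \cite{GN}, and in the analytic setting it uses the vanishing theorems of Bott and Grauert--Remmert. It is combined with the Leray spectral sequence and the projective bundle formula. To reach the particular map \eqref{Phi}, Meng also proves a self-intersection formula for Stein centers, using Stein neighborhoods with a holomorphic retraction, and then glues.

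Our proof omits all of these steps. The theorem is local on $X$, and a Mayer--Vietoris sequence shows that it does not see what happens away from $Z$. Locally the pair $(X,Z)$ is $(D\times B,D\times\{o\})$, with $B$ a ball around the origin $o\in\CC^r$, so we may enlarge $B$ to $\PP^r$. The second factor is now compact, and the K\"unneth formula removes $D$. What remains is the pair $(\PP^r,\{o\})$, for which the sum of the maps \eqref{Phi} is an injection between two spaces of dimension $2r$. Apart from basic facts on currents and fine sheaves, the only analytic input is classical Hodge theory, and for Theorem \ref{main} it is applied only to $\PP^r$ and its blow-up at a point.

Section \ref{s2} contains two standard lemmas, with proofs. Theorems \ref{LH} and \ref{main} are proved in Sections \ref{s3} and \ref{s4}, which are independent of each other. In Section \ref{s5} we read off the higher direct images and the bundle-valued formula.

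\begin{rem}
The pattern of our reduction is known in motivic homotopy theory. There, excision for smooth blow-ups of schemes is reduced to the zero section of $\mathbb{A}^r\times Z$ by descent; see Morel--Voevodsky \cite[Section 3]{MV} and Annala--Hoyois--Iwasa \cite[Proposition 2.2]{AHI}. Annala and Iwasa \cite[Lemma 3.3.5]{AI} relate that case to the projective bundle formula by viewing the blow-up of $\PP^r$ at a point as a $\PP^1$-bundle over $\PP^{r-1}$. We use none of these results, but the geometric idea is the same. The lift \eqref{phi} of $\Phi_{X,Z}$ to forms and currents, and the plan of proving both theorems locally, are taken from \cite{M1}. Our contribution is the observation that the reduction can be applied directly to this lift, and that it then proves all of Theorem \ref{main}.
\end{rem}

\section{A local principle and a K\"unneth formula}\label{s2}

Let $\varphi:\mathcal{F}^\bullet\to\mathcal{G}^\bullet$ be a morphism of bounded complexes of sheaves of $\CC$-vector spaces on a manifold $X$. Assume that each $\mathcal{F}^q$ and each $\mathcal{G}^q$ is a module over the sheaf $\mathcal{C}^\infty_X$ of smooth functions. The differentials need only be $\CC$-linear. We say that $\varphi$ is \emph{good} on an open set $U$ if $\mathcal{F}^\bullet(U)\to\mathcal{G}^\bullet(U)$ induces isomorphisms on all cohomology groups.

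\begin{lem}\label{local}
$(1)$ If $\varphi$ is good on $U\cup V$ and on $U\cap V$, then it is good on $U$.

$(2)$ If $\varphi$ is good on every member of a basis of the topology of $X$, then $\varphi$ is a quasi-isomorphism of complexes of sheaves, and it is good on $X$.
\end{lem}

\begin{proof}
Let $\cK^\bullet$ be the mapping cone of $\varphi$. Its terms are $\mathcal{C}^\infty_X$-modules, and $\varphi$ is good on $U$ exactly when $\cK^\bullet(U)$ is exact.

$(1)$ A partition of unity gives the Mayer--Vietoris short exact sequence
\[
0\to\cK^\bullet(U\cup V)\to\cK^\bullet(U)\oplus\cK^\bullet(V)\to\cK^\bullet(U\cap V)\to0 .
\]
The outer complexes are exact, hence so are the middle one and its summand $\cK^\bullet(U)$.

$(2)$ Each stalk of $\cK^\bullet$ is a direct limit of exact complexes, so $\cK^\bullet$ is exact. Up to a shift it is thus a fine resolution of the zero sheaf, and $\cK^\bullet(X)$ computes $H^*(X,0)=0$.
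\end{proof}

We write $\cA(F)$ for the space of smooth complex forms on a complex manifold $F$. Suppose that $F$ is compact, and fix a hermitian metric. The Hodge theorem \cite[Chapter 0, \S6]{GH} says that the space $\mathcal{H}$ of $\db$-harmonic forms is finite-dimensional, that $\mathcal{H}\cong H(F)$, and that
\begin{equation}\label{homotopy}
\id-\Pi=\db K+K\db .
\end{equation}
Here $\Pi$ is the orthogonal projection onto $\mathcal{H}$, and $K=\db^*G$ with $G$ the Green operator. Both $\Pi$ and $K$ are continuous on $\cA(F)$ in the $C^\infty$ topology.

\begin{lem}[K\"unneth formula]\label{Kun}
If $D\subseteq\CC^m$ is open and $F$ is a compact complex manifold, then $a\otimes b\mapsto\pr_1^*a\cup\pr_2^*b$ is an isomorphism $H(D)\otimes_\CC H(F)\to H(D\times F)$.
\end{lem}

\begin{proof}
Let $w$ be the coordinates on $D$. A form on $D\times F$ is uniquely a sum of terms $dw_I\wedge d\bar w_J\wedge\gamma_{IJ}(w)$, where the $\gamma_{IJ}:D\to\cA(F)$ are smooth maps. Extend $\Pi$ and $K$ to such forms by replacing $\gamma_{IJ}$ with $\Pi\gamma_{IJ}$ and $(-1)^{|I|+|J|}K\gamma_{IJ}$, respectively. Continuous linear operators on $\cA(F)$ preserve smoothness in $w$ and commute with $\partial/\partial\bar w_j$. Writing $\db=\db_D+\db_F$, we therefore have $\db_DK+K\db_D=0$ and $\db_FK+K\db_F=\id-\Pi$. So \eqref{homotopy} holds on $D\times F$.

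Thus $\Pi$ is a projection of $\cA(D\times F)$ onto the subcomplex $(\cA(D)\otimes\mathcal{H},\db\otimes\id)$, and it is homotopic to the identity. The inclusion of this subcomplex induces the required isomorphism.
\end{proof}

\section{A proof of Theorem \ref{LH}}\label{s3}

Let $\cA_X^{p,q}$ be the sheaf of smooth $(p,q)$-forms on $X$.

\begin{proof}[Proof of Theorem \ref{LH}]
Represent $e_i$ by a $\db$-closed form $t_i$. For each $p$, the map in the theorem is induced by the morphism of complexes
\[
\bigoplus_{i=1}^s\cA_X^{p-u_i,\bullet-v_i}\longrightarrow f_*\cA_Y^{p,\bullet},\qquad(\alpha_i)\longmapsto\sum_{i=1}^s f^*\alpha_i\wedge t_i .
\]
By Lemma \ref{local}(2), we may assume that $X$ is an open set $D\subseteq\CC^m$ and that $Y=D\times F$.

Choose a basis $c_1,\dots,c_s$ of $H(F)$. By Lemma \ref{Kun}, $H(Y)$ is a free left $H(D)$-module on the classes $\pr_2^*c_j$. Write $e_i=\sum_ja_{ij}\cdot\pr_2^*c_j$ and $(a_{ij})=A+N$, where $A$ has entries in $H^{0,0}(D)=\cO(D)$ and $N$ has entries in the nilpotent ideal $\bigoplus_{p+q>0}H^{p,q}(D)$. The restriction of $e_i$ to the fiber over $x$ is $\sum_jA_{ij}(x)c_j$. By hypothesis, $A(x)$ is invertible for every $x$, so $A$ is invertible over $\cO(D)$. Since $A^{-1}N$ is nilpotent, $A+N$ is invertible over $H(D)$. Hence $e_1,\dots,e_s$ is also a basis of the $H(D)$-module $H(Y)$, which is the assertion.
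\end{proof}

\section{A proof of Theorem \ref{main}}\label{s4}

For $r=1$ the map $\pi$ is biholomorphic and there is nothing to prove, so let $r\ge2$. We also write $\Phi_{X,Z}$ for the direct sum of the maps \eqref{Phi} over all $p,q$.

Let $\mathcal{D}'^{\,p,q}$ be the sheaf of $(p,q)$-currents. We recall three basic facts \cite[Chapter I, \S\S2--3]{D}.
\begin{itemize}
\item The inclusion of forms into currents induces an isomorphism on $\db$-cohomology, since both complexes are fine resolutions of the sheaf $\Omega^p$ of holomorphic $p$-forms.
\item For a smooth form $\gamma$ on $E$, the current $i_{E*}\gamma$ is given by $\langle i_{E*}\gamma,\eta\rangle=\int_E\gamma\wedge\eta|_E$. This operation commutes with $\db$ and defines the map $i_{E*}$ in \eqref{Phi}.
\item Currents can be pulled back by a holomorphic submersion, by transposing the integration of test forms along the fibers. This commutes with $\db$ and extends the pullback of forms.
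\end{itemize}

Fix a Chern form $t$ representing $h$, and let $i_Z:Z\to X$ be the inclusion. For each $p$ we have a morphism of $\db$-complexes of sheaves on $X$,
\begin{equation}\label{phi}
\begin{aligned}
\varphi_{X,Z}:\cA_X^{p,\bullet}\oplus\bigoplus_{k=1}^{r-1}i_{Z*}\cA_Z^{p-k,\bullet-k}&\longrightarrow\pi_*\mathcal{D}'^{\,p,\bullet}_{\Xt},\\
(\alpha,\beta_1,\dots,\beta_{r-1})&\longmapsto\pi^*\alpha+\sum_{k=1}^{r-1}i_{E*}\bigl(t^{k-1}\wedge\pi_E^*\beta_k\bigr).
\end{aligned}
\end{equation}
All terms are $\mathcal{C}^\infty_X$-modules, so Lemma \ref{local} applies. On the cohomology of sections over an open set $U$, this morphism induces $\Phi_{U,Z\cap U}$. The latter map depends only on the pair $(U,Z\cap U)$ up to biholomorphism, because two Chern forms of a line bundle differ by a $\db$-exact form. Note that $\varphi_{X,Z}$ is good on every open set disjoint from $Z$, since $\pi$ is biholomorphic over such a set.

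Let $o$ be the origin of $\CC^r\subset\PP^r$.

\begin{lem}\label{point}
The map $\Phi_0=\Phi_{\PP^r,\{o\}}$ is bijective.
\end{lem}

\begin{proof}
Regard $\PP^{r-1}$ as the set of projective lines through $o$. The blow-up and its exceptional divisor are
\[
M=\{(x,\ell)\in\PP^r\times\PP^{r-1}:x\in\ell\},\qquad P=\{o\}\times\PP^{r-1}.
\]
Let $\omega$ and $\theta$ be the pullbacks to $M$ of the Fubini--Study forms of $\PP^r$ and $\PP^{r-1}$, normalized to have integral $1$ on a line. Then $\omega|_P=0$, and $-\theta|_P$ is a Chern form of $\cO_P(-1)$.

The second projection makes $M$ a $\PP^1$-bundle over $\PP^{r-1}$. Over each of the $r$ standard cells of $\PP^{r-1}$ lie two cells of even real dimension, so the Betti numbers of $M$ add up to $2r$. On a compact K\"ahler manifold the Hodge numbers and the Betti numbers have the same sum \cite[Chapter 0, \S7]{GH}. Hence $\dim H(M)=2r$, and $H(\PP^r)$ has as a basis the $r+1$ nonzero powers of the Fubini--Study class. The source $H(\PP^r)\oplus\CC^{r-1}$ of $\Phi_0$ thus also has dimension $2r$, and it suffices to prove injectivity.

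Up to sign, $\Phi_0$ sends the evident basis of its source to the classes of the $(k,k)$-currents
\[
\omega^k\quad(0\le k\le r),\qquad T_k=i_{P*}\bigl(\theta^{k-1}|_P\bigr)\quad(1\le k\le r-1).
\]
For $k$ in these respective ranges,
\[
\langle\omega^k,\omega^{r-k}\rangle=\int_M\omega^r=1,\qquad
\langle T_k,\omega^{r-k}\rangle=0,\qquad
\langle T_k,\theta^{r-k}\rangle=\int_P\theta^{r-1}=1 .
\]
A $\db$-exact current on $M$ vanishes on $\db$-closed forms. So if $\lambda\omega^k+\mu T_k$ is $\db$-exact, testing on $\omega^{r-k}$ gives $\lambda=0$, and testing on $\theta^{r-k}$ then gives $\mu=0$. For $k=0$ and $k=r$ there is no $T_k$, and the first test suffices.
\end{proof}

\begin{lem}\label{product}
For every open set $D\subseteq\CC^m$, the map $\Phi_{D\times\PP^r,\,D\times\{o\}}$ is bijective.
\end{lem}

\begin{proof}
The blow-up is $D\times M$, its exceptional divisor is $E=D\times P$, and we may take $t=\pr_2^*t_0$ with $t_0=-\theta|_P$. Apply Lemma \ref{Kun} with $F=\PP^r$ and with $F=M$. We claim that our map becomes
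\[
\id\otimes\Phi_0:H(D)\otimes\bigl(H(\PP^r)\oplus\CC^{r-1}\bigr)\longrightarrow H(D)\otimes H(M).
\]
For the term $\pi^*$ this holds because $\pi$ is the product of $\id_D$ and the blow-up $M\to\PP^r$. For the other terms it holds because, for every form $\beta$ on $D$, Fubini's theorem gives the equality of currents
\[
i_{E*}\bigl(t^{k-1}\wedge\pi_E^*\beta\bigr)=\pr_1^*\beta\wedge\pr_2^*\bigl(i_{P*}t_0^{k-1}\bigr)
\]
on $D\times M$. No sign occurs, as $t$ has even degree. Now use Lemma \ref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p$. The topology of $X$ has a basis consisting of open sets disjoint from $Z$ and of coordinate neighborhoods $U$ with
\[
(U,Z\cap U)\cong(D\times B,\,D\times\{o\}),
\]
where $D$ is a polydisc and $B\subset\CC^r$ is a ball centered at $o$. By Lemma \ref{local}(2), it is enough to show that $\Phi_{D\times B,\,D\times\{o\}}$ is bijective.

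Put $X'=D\times\PP^r$ and $Z'=D\times\{o\}$, and cover $X'$ by the open sets $U'=D\times B$ and $V'=X'\setminus Z'$. The morphism $\varphi_{X',Z'}$ is good on $U'\cup V'=X'$ by Lemma \ref{product}. It is good on $U'\cap V'$ because this set is disjoint from $Z'$. By Lemma \ref{local}(1) it is good on $U'$, as required.
\end{proof}

\section{Applications}\label{s5}

By Lemma \ref{local}(2), we have also proved that $\varphi_{X,Z}$ is a quasi-isomorphism of complexes of sheaves. It is $\cO_X$-linear, as are the differentials. Two known results follow at once. We keep the notation of Theorem \ref{main}.

\subsection{Higher direct images}
The description of $R^q\pi_*\Omega^p_{\Xt}$, which is the main input of the earlier proofs, is now a consequence; compare \cite{Gr,GN,LR}.

\begin{cor}
We have $\pi_*\Omega^p_{\Xt}\cong\Omega_X^p$. The sheaf $R^q\pi_*\Omega^p_{\Xt}$ is isomorphic to $i_{Z*}\Omega_Z^{p-q}$ for $1\le q\le r-1$, and it vanishes for $q\ge r$.
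\end{cor}

\begin{proof}
Take the $q$-th cohomology sheaves of the two sides of \eqref{phi}.
\end{proof}

\subsection{Coefficients in a vector bundle}
The next formula is due to Rao, Yang and Yang \cite{RYY2} for compact $X$ and to Meng \cite{M2} in general.

\begin{cor}
For every holomorphic vector bundle $W$ on $X$, the expression \eqref{Phi} defines an isomorphism
\[
H^{p,q}(X,W)\oplus\bigoplus_{k=1}^{r-1}H^{p-k,q-k}(Z,W|_Z)\longrightarrow H^{p,q}(\Xt,\pi^*W).
\]
\end{cor}

\begin{proof}
The map is induced by the tensor product of \eqref{phi} with $\cO(W)$ over $\cO_X$. On an open set where $W$ is trivial, this morphism is a direct sum of copies of $\varphi_{X,Z}$, so it is good there by Theorem \ref{main}. Apply Lemma \ref{local}(2).
\end{proof}

\end{document}
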